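\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\vt}{\vartheta}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Eigenfunctions with two nodal domains on every closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stern and Lewy found spherical harmonics of arbitrarily large degree with only two nodal domains. No sequence of eigenfunctions with a bounded number of nodal domains was known for any smooth metric on a closed surface of negative Euler characteristic. We prove that every closed connected surface carries a smooth metric for which infinitely many eigenfunctions have exactly two nodal domains. When the Euler characteristic is negative, these eigenfunctions also have the least possible order of critical points.
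\end{abstract}

\maketitle

\section{Introduction.}

The zero set of a high frequency eigenfunction passes within a few wavelengths of every point, and one expects it to cut the surface into many pieces. Whether it must do so is a global question. Let $X$ be a closed connected surface with a smooth Riemannian metric. By an eigenfunction we mean a real function $\phi\not\equiv0$ with
\[
\Delta\phi+\lambda\phi=0,\qquad \lambda=\lambda_\phi>0 .
\]
Its nodal domains are the components of $\{\phi\neq0\}$, and we write ${\rm N}(\phi)$ for their number. Since $\phi$ has mean zero,
\begin{equation}\label{eq:triv}
{\rm N}(\phi)\geq 2 .
\end{equation}

Stern \cite{St25} and Lewy \cite{Le77} discovered that on the round sphere equality holds in \eqref{eq:triv} for infinitely many eigenvalues (see \cite{BH16} for a modern account). The same happens on the flat square torus, and Jakobson and Nadirashvili \cite{JN99} found a torus of revolution on which even the number of critical points stays bounded along a sequence. All these examples rest on a continuous group of isometries, which a surface with $\chi(X)<0$ cannot have. So do the three dimensional examples of Jung and Zelditch \cite{JZ20}, who point out that in dimension two, bounded sequences were known only on the sphere and the torus.

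For $\chi(X)<0$ the known theorems go in the opposite direction. On a negatively curved surface with a separating reflection, ${\rm N}(\phi)$ tends to infinity along almost all even or odd eigenfunctions \cite{JZ16}. For critical points the topology alone forces growth. Gu and Yau \cite{GY26} proved that their number tends to infinity for every metric on every orientable surface other than the torus. Xie, Yau and Zhang \cite{XYZ26} then showed that
\begin{equation}\label{eq:xyz}
\#\{\nabla\phi=0\}\gg\sqrt{\lambda_\phi}\qquad\text{whenever }\chi(X)\neq0 .
\end{equation}
This leaves the following.

\medskip
\noindent{\bf Question.} If $\chi(X)<0$, must ${\rm N}(\phi)\to\infty$ as $\lambda_\phi\to\infty$, whatever the smooth metric on $X$?
\medskip

The closest earlier result is due to Mukherjee and Saha \cite{MS22}. By attaching small handles to the sphere they obtain, in any genus, any prescribed finite number of eigenfunctions with two nodal domains. Their metric depends on that number. Our main result is that a single metric suffices, so that the answer to the Question is negative for every topological type.

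\begin{thm}\label{thm:main}
Let $X$ be a closed connected surface, orientable or not, with $\chi(X)<0$. There is a smooth metric on $X$ such that, for all large $T$, there are $\gg T$ distinct eigenvalues $\lambda\leq T^2$ having an eigenfunction $\phi$ with ${\rm N}(\phi)=2$.
\end{thm}

This count has the same order as in the example of Stern and Lewy. The four surfaces with $\chi(X)\geq0$ are dealt with by classical methods in Appendix A, and we obtain

\begin{cor}\label{cor:all}
Every closed connected surface carries a smooth metric with a sequence of eigenfunctions $\phi$ for which $\lambda_\phi\to\infty$ and ${\rm N}(\phi)=2$.
\end{cor}

In \cite{XYZ26} the bound \eqref{eq:xyz} is shown to be sharp on the round sphere. Our eigenfunctions show that it cannot be improved on any surface of negative Euler characteristic either.

\begin{thm}\label{thm:crit}
The metric and the eigenfunctions in Theorem \ref{thm:main} can be chosen so that
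\[
\#\{\nabla\phi=0\}\ll\sqrt{\lambda_\phi}.
\]
\end{thm}

\begin{rem}
Our metrics are special. They are flat outside finitely many annuli or M\"obius bands, each of which contains a stable closed geodesic. We prove nothing about generic metrics or about negative curvature.
\end{rem}

We describe the method. Attach to a flat torus a handle of revolution with a very long equator. A mode with $2m$ sign changes around this equator decays exponentially away from it. On the torus it continues as a sum of evanescent waves, one from each lift of a foot of the handle. The nodal domains are decided where two or four of these waves meet, which is exactly where the eigenfunction is smallest. We arrange for the waves to meet almost in phase. The $2m$ strips of constant sign are then joined according to an interval exchange, which has only two orbits when $m$ lies in a suitable progression (Section 2).

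One must also show that this sum approximates a single eigenfunction, with an error that is small compared with the smallest local amplitude. We do this in Section 3 by moving the metric in a one parameter family, in which the chosen mode travels faster than all other nearby eigenvalues. Comparing eigenvalue velocities in order to pass from quasimodes to eigenfunctions is an idea of Hassell \cite{Ha10}. In Section 4 we read off the signs from the largest terms of the sum, much as Rankin and Swinnerton-Dyer \cite{RS70} did for Eisenstein series. Theorem \ref{thm:crit} is proved in Section 5.

Throughout, $q$ is a large prime and $m\geq m_0(q)$ is large in terms of $q$. The constants in $O(q^{-1})$ and $O(q^{-2})$ are absolute. Other implied constants may depend on $q$ and on the topology of $X$, unless we say otherwise.

\section{The surfaces and their strips.}

In this section we construct the metrics and reduce Theorem \ref{thm:main} to a statement about signs on a surface of genus two.

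\subsection{A torus with one handle.}
Fix an integer $d\geq1$ and a large prime $q\nmid 2d$. We treat two choices of angles together:
\[
\text{Case I:}\quad \alpha=\frac\pi2+\frac{\pi}{2q},\ \ \tau=0;\qquad\qquad
\text{Case II:}\quad \alpha=\frac\pi2,\ \ \tau=\frac\pi q .
\]
The first leads to the nonorientable surfaces and the second to the orientable ones. Put $\beta=\pi-\alpha$.

Let $K$ be the kite inscribed in the unit circle whose corners, in polar coordinates $(r,\theta)$, are at $\theta=0,\alpha,\pi,2\pi-\alpha$. Call its sides $S_1,\dots,S_4$ in this order, starting from $\theta=0$. The map
\[
\sigma(\theta)=\theta-\alpha,\quad\theta+\beta,\quad\theta-\beta,\quad\theta+\alpha\qquad\text{on } S_1,\ S_2,\ S_3,\ S_4
\]
exchanges $S_1$ with $S_4$ and $S_2$ with $S_3$, isometrically. Take two copies $K_\pm$ of $K$, and glue the boundary point of $K_+$ with angle $\theta$ to the boundary point of $K_-$ with angle $\sigma(\theta)$. The eight corners fall into two classes, which we call the \emph{vertices}. At each vertex the four angles are $\alpha,\beta,\frac\pi2,\frac\pi2$, with sum $2\pi$. The resulting flat surface is orientable (give $K_-$ the opposite orientation), so it is a torus.

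Its universal cover is a plane tiled by kites, four around each vertex. The centres of two adjacent kites are mirror images in their common side. On any disc of bounded radius, this tiling is within $O(q^{-1})$ of a tiling by squares of side $\sqrt2$. In particular, distinct centres are at distance greater than $1.4$.

We use the coordinates
\begin{equation}\label{eq:coord}
(t,\vt)=(r,\ \theta+\tau)\ \text{ on }K_+,\qquad (t,\vt)=(-r,\ \theta+\pi-\tau)\ \text{ on }K_- .
\end{equation}
Remove the two discs $r<\frac1{10}$ and insert the cylinder $|t|\leq\frac1{10}$, $\vt\in\R/2\pi\Z$. This gives a closed orientable surface $M$ of genus two. We call the cylinder the \emph{handle}, the circle $t=0$ the \emph{equator}, and the rest of $M$ the \emph{flat part}.

Fix, independently of $q$, smooth even functions $V$ and $\chi_0$ on $[-2,2]$ such that
\begin{itemize}
\item[(i)] $V(0)=0$, $V''(0)>0$ and $V'>0$ on $(0,\frac1{40}]$;
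\item[(ii)] $V\geq1$ on $[\frac1{40},\frac1{10}]$ and $V(t)=t^{-2}$ on $[\frac1{10},2]$;
\item[(iii)] $0\leq\chi_0\leq1$, with $\chi_0=1$ on $[0,\frac1{40}]$ and $\chi_0=0$ on $[\frac1{20},2]$.
\end{itemize}
For $s\in I=[q^{-2},2q^{-2}]$ set
\begin{equation}\label{eq:metric}
f=f_s=(V+s\chi_0)^{-1/2},\qquad g_s=dt^2+f(t)^2\,d\vt^2 .
\end{equation}
As $f=|t|$ for $|t|\geq\frac1{10}$, this is a smooth metric on $M$ which agrees with the flat one off the handle. Note that $f^{-2}\geq s$, with equality only at $t=0$.

Since $\sigma$ is an involution and $\sigma(-\theta)=-\sigma(\theta)$, the map
\[
\iota(t,\vt)=(-t,\pi-\vt)
\]
is an isometric involution of $M$. In Case I so is $\kappa(t,\vt)=(-t,\vt+\pi)$. It commutes with $\iota$, reverses orientation and has no fixed point.

\subsection{Cyclic covers.}
By a positive crossing of $S_i$ we mean a passage from $K_+$ to $K_-$ through the side $S_i$ of $K_+$. Suppose that real numbers $x_1,\dots,x_4$ satisfy
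\begin{equation}\label{eq:cocycle}
x_1-x_2+x_3-x_4=0 .
\end{equation}
The left side is, up to sign, the sum of $\pm x_i$ over the crossings of a small loop around either vertex. Hence the sum of $\pm x_i$ over the crossings of any loop depends only on its homology class.

In Case I take $(x_i)=(1,1,-1,-1)$. The involution $\kappa$ turns positive crossings of $S_1$ and $S_2$ into negative crossings of $S_4$ and $S_3$. So the count descends to a homomorphism
\[
h:\pi_1(X_1)\to\Z,\qquad X_1=M/\kappa .
\]

Before treating Case II, observe that in both cases $\vt$ jumps at a positive crossing of $S_i$ by $J_i$ modulo $2\pi$, where by \eqref{eq:coord}
\begin{equation}\label{eq:jumps}
(J_1,J_2,J_3,J_4)=(\beta-2\tau,\ -\alpha-2\tau,\ \alpha-2\tau,\ \alpha+\pi-2\tau).
\end{equation}
These numbers satisfy \eqref{eq:cocycle}. As the jumps are constant along the sides, $d\vt$ has a continuous primitive near each point of $M$. In Case II we put $X_1=M$ and define $h:\pi_1(X_1)\to\Z$ by
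\[
h(\gamma)=\frac1{2\pi}\Big(\int_\gamma d\vt+\sum_{\text{crossings}}\pm J_i\Big).
\]

Let $X_d\to X_1$ be the cover of degree $d$ defined by $h$ modulo $d$, with the metric pulled back from $g_s$. We will see below that $h$ is onto modulo $d$, so that $X_d$ is connected. In Case II it is orientable of genus $d+1$. In Case I it has Euler characteristic $-d$. It is then nonorientable, because the image of the equator is a one-sided curve on which $h$ vanishes. Thus every closed connected surface with $\chi<0$ is some $X_d$.

\subsection{Joining the strips.}
We call $m$ \emph{admissible} if it lies in the following arithmetic progression, and we attach to it an integer $a$.
\begin{itemize}
\item[I.] $m=2n$ with $n\equiv2\pmod q$ and $n\equiv1\pmod d$. Write $\frac12n(q+1)=qa+1$. Then $(a,n)=1$ and $m\alpha=2\pi a+2\pi/q$.
\item[II.] $m\equiv1\pmod q$ and $m\equiv0\pmod{8d}$. Write $m=qa+1$. Then $(a,m)=1$ and $m\tau=\pi a+\pi/q$.
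\end{itemize}
In both cases $m$ is even. Put $\epsilon=1$ in Case I and $\epsilon=-1$ in Case II. Then
\begin{equation}\label{eq:corner}
e^{im\vt}=\epsilon e^{i\delta}\ \text{ with }\ |\delta|\leq\frac{2\pi}q,\qquad\text{at each of the eight corners.}
\end{equation}
For $j\in\Z/2m\Z$ define the \emph{strip}
\[
R_j=\Big\{\,\Big|\vt-\frac{\pi j}m\Big|\leq\frac{4\pi}{qm}\,\Big\}.
\]
It is a connected set which runs from the boundary of $K_-$, through the handle, to the boundary of $K_+$. By \eqref{eq:corner} each corner lies in a strip.

\begin{prop}\label{prop:comb}
Let $m$ be admissible and let $\phi$ be a continuous function on $M$, invariant under $\kappa$ in Case I. Suppose that
\begin{itemize}
\item[(a)] $(-1)^j\phi>0$ on $R_j$ for every $j$;
\item[(b)] every nodal domain of $\phi$ contains a strip.
\end{itemize}
Then the function induced by $\phi$ on $X_d$ has exactly two nodal domains.
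\end{prop}

\begin{proof}
Let $P_j\in R_j$ be the point of the equator with $m\vt=\pi j+4\pi/q$. Starting at $P_j$, follow the meridian $\vt={\rm const}$ into $K_+$. Cross the side $S_i$ that it meets, and follow a meridian of $K_-$ back to the equator. For the crossings used below we have $mJ_i\equiv-2\pi/q\pmod{2\pi}$. So after sliding along the equator by $2\pi/(qm)$ we arrive at a point $P_{j'}$ with $j'\equiv j\pmod2$. The whole path lies in $R_j\cup R_{j'}$, and hence in one nodal domain. We determine the orbits of $j\mapsto j'$.

\smallskip
\noindent(i) \underline{Case I}.
The side crossed is $S_1$ if $0\leq j<2a$ and $S_2$ if $2a\leq j<m$. Accordingly $j'=j+m-2a$ or $j'=j-2a$. Thus on $\{0,\dots,m-1\}$ the map is $j\mapsto j-2a$ modulo $m$. As $(a,n)=1$, its orbits are the even and the odd residues. Since $\kappa(R_j)=R_{j+m}$, it follows from (b) that $\phi$ has two nodal domains on $X_1$. Each contains a closed path whose only crossings are $n$ positive crossings of $S_1\cup S_2$. On this path $h=n\equiv1\pmod d$.

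\smallskip
\noindent(ii) \underline{Case II}.
The side crossed is $S_i$ if $\frac12(i-1)m\leq j-a<\frac12im$ modulo $2m$, and
\[
j'\equiv j+\tfrac12m-2a\quad(i=1,3),\qquad j'\equiv j-\tfrac12m-2a\quad(i=2,4)\pmod{2m}.
\]
This is a two point extension of a rotation, of the kind studied by Veech \cite{Ve69}. Modulo $m$ it is the rotation by $2(\frac14m-a)$. We have $(\frac14m-a,\frac12m)=1$, because $8\mid m$ and $(a,m)=1$. Hence in $\frac12m$ steps an orbit visits once each residue modulo $m$ of a given parity. Half of these steps have $i$ odd and half have $i$ even, so the total displacement is $-am\equiv m\pmod{2m}$.

It follows that the orbits modulo $2m$ are the even and the odd residues. By (b), $\phi$ has two nodal domains on $X_1$. Each contains a closed path which crosses every side $\frac14m$ times. On this path
\[
2\pi h=\frac m4\sum_{i=1}^4\Big(J_i+\frac{2\pi}{qm}\Big)=2\pi\Big(\frac m4-a\Big),
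\]
and $\frac14m-a$ is prime to $d$.

\smallskip
In both cases each of the two nodal domains on $X_1$ contains a loop on which $h$ generates $\Z/d\Z$. So $X_d$ is connected, and so is the preimage of each domain.
\end{proof}

\section{The radial equation and an approximation theorem.}

\subsection{The radial equation.}
Let $\Sigma=[-2,2]\times\R/2\pi\Z$, with the metric \eqref{eq:metric}. Let $E=E_m(s)$ be the least eigenvalue of
\begin{equation}\label{eq:radial}
(fw')'=fQw,\qquad Q=m^2f^{-2}-E,\qquad w(\pm2)=0 .
\end{equation}
Let $w$ be its positive eigenfunction, normalized so that $w(t)\cos m\vt$ has norm one in $L^2(\Sigma)$. The function $\sqrt f\,w$ is the ground state of $L_m$, where
\[
L_k=-\frac{d^2}{dt^2}+k^2(V+s\chi_0)+W_s,\qquad W_s=\frac{(\sqrt{f})''}{\sqrt{f}},
\]
with Dirichlet conditions at $\pm2$. Both $W_s$ and $\partial_sW_s$ are $O(1)$.

We will make repeated use of the following identity, which is an integration by parts. If $\zeta$ is a real cutoff, $(L_k-\lambda)v=0$ on its support, and $\zeta v$ vanishes at $\pm2$, then
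\begin{equation}\label{eq:ims}
\langle(L_k-\lambda)\zeta v,\zeta v\rangle=\int\zeta'^2|v|^2\,dt .
\end{equation}

\begin{lem}\label{lem:radial}
Put $\omega=(V''(0)/2)^{1/2}$. The following hold uniformly for $s\in I$.
\begin{itemize}
\item[(1)] $E=sm^2+(\omega+o(1))m$ as $m\to\infty$, and the second eigenvalue of $L_m$ exceeds $E+\omega m$. For $|k|\geq m$ we have $L_k\geq E+s(k^2-m^2)$.
\item[(2)] $\int_{|t|\geq1/40}w^2f\,dt\ll m^{-2}$, and $dE/ds=m^2+O(1)$.
\item[(3)] $w$ is even. On $[0,2]$ it is decreasing, and $-fw'$ first increases and then decreases.
\item[(4)] For $\frac1{10}\leq r\leq\frac32$ and $l=1,2,3$,
\[
w^{(l)}(r)=\Big(-\frac mr\Big)^lw(r)\big(1+O(q^{-2})\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
(1) We use the harmonic approximation \cite[Theorem 1.1]{Si83} in the following form. Let $U\geq0$ be smooth on a compact interval and vanish only at an interior point $0$, with $U''(0)>0$. Then the $j$-th Dirichlet eigenvalue of $-d^2/dt^2+m^2U$ is $(2j-1)(U''(0)/2)^{1/2}m+o(m)$. The potential of $L_m-sm^2$ lies between $m^2(V-2q^{-2}(1-\chi_0))-O(1)$ and $m^2V+O(1)$. The first two claims follow by the min-max principle. The last holds because $f^{-2}\geq s$.

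(2) Apply \eqref{eq:ims} to $v=\sqrt f\,w$, with $\zeta=0$ for $|t|\leq\frac1{80}$ and $\zeta=1$ for $|t|\geq\frac1{40}$. On the support of $\zeta$ the potential of $L_m-E$ is $\gg m^2$, which gives the first claim. The second follows from $dE/ds=\pi\int(m^2\chi_0+\partial_sW_s)w^2f\,dt$.

(3) The ground state is simple, so it is even. By (1) and the properties of $V$, the function $Q$ is negative at $0$ and changes sign exactly once on $(0,2)$. So $-fw'$ increases and then decreases. It vanishes at $0$ and is positive at $2$, so it is positive in between.

(4) For $r\geq\frac1{10}$ the function $y=-rw'/(mw)$ satisfies
\[
\frac rm\,y'=y^2-1+\frac{Er^2}{m^2},\qquad 0\leq\frac{Er^2}{m^2}\leq 9q^{-2},
\]
and $y\to+\infty$ as $r\to2$. It cannot cross upwards any level $y_0$ with $y_0^2<1-9q^{-2}$. Hence $y\geq(1-9q^{-2})^{1/2}$. Also $y\leq\coth(m\log(2/r))$, since otherwise $y$ would blow up before $r=2$. This proves the case $l=1$. The other two cases follow from \eqref{eq:radial}.
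\end{proof}

\subsection{The approximation theorem.}
The polar coordinates about the two centres extend beyond the kites by the exponential map of the flat torus. Since distinct centres in the plane are more than $1.4$ apart, this gives a local isometry
\[
p:\{|t|<1.25\}\subset\Sigma\longrightarrow M ,
\]
under which each point of the handle has exactly one preimage. Fix an even cutoff $\xi$ with $\xi=1$ for $|t|\leq1.1$ and $\xi=0$ for $|t|\geq1.2$. For even $m$ define
\begin{equation}\label{eq:u}
u(z)=\sum_{p(t,\vt)=z}\xi(t)\,w(t)\cos m\vt .
\end{equation}
This is a smooth function on $M$, invariant under $\iota$ and, in Case I, under $\kappa$. On the handle it equals $w(t)\cos m\vt$, so $\|u\|_2\gg1$ by Lemma \ref{lem:radial}(2). Only the derivatives of $\xi$ contribute to $(\Delta+E)u$. By Lemma \ref{lem:radial}(4) we have $w(1.1)\leq(1.1)^{-m/2}w(1)$. With \eqref{eq:radial} this gives, for $0\leq l\leq3$,
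\begin{equation}\label{eq:quasi}
\|\Delta^l(\Delta+E)u\|_2\ll m^{2l+1}(1.1)^{-m/2}\,w(1).
\end{equation}
Every point of $M$ has a preimage with $|t|\leq1$. The error in \eqref{eq:quasi} is therefore exponentially smaller than the least local amplitude $w(1)$, and our aim is to transfer this to an eigenfunction.

\begin{thm}\label{thm:approx}
For almost every $s\in I$ the following holds for all but $O_s(\sqrt Y)$ of the even integers $m\leq Y$. There is an eigenfunction $\phi$ of $(M,g_s)$, invariant under $\iota$ and in Case I under $\kappa$, with
\begin{equation}\label{eq:approx}
|\lambda_\phi-E|<m^{-2},\qquad \|\phi-u\|_{C^3}\leq e^{-m/25}\,w(1).
\end{equation}
\end{thm}

For this we must keep the other eigenvalues away from $E$. We work with $\iota$-invariant functions, which removes the companion mode $w(t)\sin m\vt$.

Fix $s_0\in I$. Multiplication by $(f_s/f_{s_0})^{1/2}$ identifies $L^2(M,g_s)$ with $L^2(M,g_{s_0})$. It turns $-\Delta_{g_s}$ into a self-adjoint analytic family of type (A), whose derivative in $s$ is $-\chi_0\,\partial_\vt^2+\partial_sW_s$. By Rellich's theorem \cite[VII, Theorem 3.9]{Ka76}, the $\iota$-invariant functions have an orthonormal basis of eigenfunctions $\phi_\nu(s)$ with eigenvalues $\lambda_\nu(s)$, all analytic on $I$. Moreover
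\begin{equation}\label{eq:hf}
\lambda_\nu'=\int_M\chi_0\,|\partial_\vt\phi_\nu|^2+O(1).
\end{equation}
Fix an even cutoff $0\leq\psi\leq1$ with $\psi=1$ for $|t|\leq\frac1{20}$ and $\psi=0$ for $|t|\geq\frac1{10}$. Put
\[
b_\nu=\langle\phi_\nu,\ \psi\,w\cos m\vt\rangle ,\qquad\text{so that}\qquad \sum_\nu b_\nu^2\leq1 .
\]

\begin{lem}\label{lem:speed}
If $|\lambda_\nu(s)-E(s)|<m^{-2}$, then at this value of $s$
\[
\lambda_\nu'-E'\leq-(2m-1)(1-b_\nu^2)+O(1).
\]
\end{lem}

\begin{proof}
We drop the index $\nu$. On the embedded cylinder $|t|\leq\frac12$ write
\[
\sqrt f\,\phi=(2\pi)^{-1/2}\sum_kv_k(t)e^{ik\vt}.
\]
Then $(L_k-\lambda)v_k=0$ there, and $\sum\|v_k\|^2\leq1$.

Let $|k|\geq m$. For $\frac1{40}\leq|t|\leq\frac12$ the potential of $L_k-\lambda$ is at least $\frac12k^2$. Apply \eqref{eq:ims} with a cutoff supported there and equal to $1$ on the support of $\psi'$. Then apply it again with $\psi$. This gives
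\begin{equation}\label{eq:two}
\langle(L_k-\lambda)\psi v_k,\psi v_k\rangle=\int\psi'^2|v_k|^2\,dt\ll k^{-2}\|v_k\|^2 .
\end{equation}
If $|k|>m$, then $L_k-\lambda\geq1$ by Lemma \ref{lem:radial}(1). Hence
\[
\sum_{|k|>m}k^2\|\psi v_k\|^2\ll1 .
\]

If $|k|=m$, split $\psi v_k$ into a multiple of the ground state of $L_m$ and a part orthogonal to it. The operator $L_m-\lambda$ is at least $-m^{-2}$ on the first and at least $1$ on the second. By \eqref{eq:two}, the orthogonal part has squared norm $O(m^{-2})$. Since $\phi$ is $\iota$-invariant and $m$ is even, the coefficient of $\sin m\vt$ in $\phi$ is odd in $t$, so it has no ground state component. Therefore
\[
b^2\leq\|\psi v_m\|^2+\|\psi v_{-m}\|^2\leq b^2+O(m^{-2}).
\]

In particular $\sum_{|k|<m}\|\psi v_k\|^2\leq1-b^2$. As $\chi_0\leq\psi^2$, we get from \eqref{eq:hf}
\[
\lambda'\leq m^2b^2+(m-1)^2(1-b^2)+O(1).
\]
The lemma now follows from Lemma \ref{lem:radial}(2).
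\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:approx}.}
Let $B_m$ be the set of $s\in I$ for which at least two of the $\lambda_\nu(s)$ lie in the window $|\lambda-E(s)|<m^{-2}$. By \eqref{eq:hf} we have $|\lambda_\nu'|\ll1+\lambda_\nu$. So a branch which meets the window for some $s$ has $\lambda_\nu(s_0)\ll m^2$, and by Weyl's law there are $O(m^2)$ such branches. Let $G(s)$ be the sum over these branches of $\lambda_\nu(s)-E(s)$, each term truncated to $[-m^{-2},m^{-2}]$. Then $G$ is Lipschitz and $G=O(1)$.

For almost every $s$, the derivative $G'(s)$ is the sum of $\lambda_\nu'-E'$ over the branches inside the window. At most one of them has $b_\nu^2>\frac12$, and by Lemma \ref{lem:speed} its term is at most $O(1)$. Every other term is at most $-\frac12m$. Integrating over $I$ we obtain
\[
-O(1)\leq\int_IG'\,ds\leq O(1)-\tfrac12m\,|B_m| .
\]
Thus $|B_m|\ll m^{-1}$, and $\sum m^{-1/2}|B_m|$ converges. For almost every $s$, the sum of $m^{-1/2}$ over those $m$ with $s\in B_m$ is then finite. So there are $O_s(\sqrt Y)$ such $m\leq Y$.

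Suppose that $m$ is large and $s\notin B_m$. Let $\phi$ be the spectral projection of $u$ onto the window. By the spectral theorem
\[
\|\Delta^l(u-\phi)\|_2\leq m^2\,\|\Delta^l(\Delta+E)u\|_2 .
\]
Now \eqref{eq:approx} follows from \eqref{eq:quasi}, elliptic regularity and the Sobolev inequality, since $\frac12\log1.1>\frac1{25}$. In particular $\phi\not\equiv0$. It is an eigenfunction because the window contains only one $\lambda_\nu$. It has the symmetries of $u$ because the projection commutes with isometries. \qed

\section{Signs in the flat part.}

We now verify the hypotheses of Proposition \ref{prop:comb}.

\begin{thm}\label{thm:signs}
Let $q$ be larger than an absolute constant, let $s\in I$, and let $m\geq m_0(q)$ be admissible. Then every eigenfunction $\phi$ which satisfies \eqref{eq:approx} has the properties {\rm (a)} and {\rm (b)} of Proposition \ref{prop:comb}.
\end{thm}

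\subsection{The four nearest waves.}
Let $z$ be a point of the flat part, lifted to a kite of the plane tiling. Choose a complex coordinate $z=x+iy$ in which a corner of this kite nearest to $z$ is $0$ and the centre of the kite is $p_0=1$. The centres of the four kites around $0$ are points $p_k=i^k+O(q^{-1})$ of the unit circle, $0\leq k\leq3$. All other centres are more than $1.2$ away from $z$.

Put $\zeta_k=z-p_k$. The sides leaving $0$ bisect the angles between consecutive $p_k$. Hence $|\arg z|\leq\frac\pi4+O(q^{-1})$ and $|\zeta_k|\geq|\zeta_0|$, while $\frac1{10}\leq|\zeta_0|\leq1$. Define
\[
A=w(|\zeta_0|),\qquad c_k=\frac{w(|\zeta_k|)}{A}\,e^{-im\arg(1-z/p_k)},
\]
except that $c_k=0$ if $|\zeta_k|>1.1$. Then $|c_0|=1$, $|c_k|\leq1$ and $A\geq w(1)$. By Lemma \ref{lem:radial}(4), when $c_k\neq0$,
\begin{equation}\label{eq:size}
\log|c_k|=-m\big(1+O(q^{-2})\big)\log|\zeta_k/\zeta_0| .
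\end{equation}

By \eqref{eq:corner}, the term of \eqref{eq:u} which belongs to $p_k$ is
\[
\epsilon\,\xi(|\zeta_k|)\,w(|\zeta_k|)\cos\big(m\arg(1-z/p_k)+\delta_k\big),
\]
with a constant $\delta_k=O(q^{-1})$. Set
\[
T_l=\sum_{k=0}^3c_k\,\zeta_k^{-l}\qquad(l=0,1,2).
\]
Lemma \ref{lem:radial}(4) allows us to differentiate each term as if it were the real part of a multiple of $\zeta_k^{-m}$. Together with \eqref{eq:approx}, this gives at the point $z$
\begin{equation}\label{eq:jets}
\begin{aligned}
\epsilon\,\phi&=A\big(\Re T_0+O(q^{-1})\big),\\
\epsilon\,(\phi_x-i\phi_y)&=-mA\big(T_1+O(q^{-1})\big),\\
\epsilon\,(\phi_{xx}-i\phi_{xy})&=m^2A\big(T_2+O(q^{-1})\big).
\end{aligned}
\end{equation}

We argue by compactness. By a \emph{sequence} we mean a sequence of data $(q,s,m,\phi,z)$ as above, with $q\to\infty$ and $m\geq m_0(q)$. The model at a vertex is the entire function
\[
F(Z)=\sum_{k=0}^3\exp(i^{-k}Z)=2\cosh Z+2\cos Z .
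\]

\begin{lem}\label{lem:limits}
Every sequence has a subsequence of one of the following two types.
\begin{itemize}
\item[(A)] $m|z|\to\infty$, $c_2\to0$, and one of $c_1,c_3$ tends to $0$.
\item[(B)] $mz\to Z$ with $|\Im Z|\leq\Re Z$, $c_0\to e^{i\Im Z}$, and $T_l\to(-1)^le^{-\Re Z}F^{(l)}(Z)$.
\end{itemize}
\end{lem}

\begin{proof}
We have $|\zeta_k|^2-|\zeta_0|^2=2\Re\big(\bar z(1-p_k)\big)$. This is at least $|z|$ for $k=2$, and also for one of $k=1,3$, according to the sign of $\Im z$. So if $m|z|\to\infty$, then (A) follows from \eqref{eq:size}. If $mz\to Z$, then $-m\log(1-z/p_k)\to i^{-k}Z$. Hence $c_k\to\exp(i^{-k}Z-\Re Z)$, while $\zeta_k\to-i^k$. This gives (B).
\end{proof}

In type (A) we may assume by symmetry that $c_3\to0$.

\begin{lem}\label{lem:degenerate}
If $T_1\to0$ and $T_2\to0$ along a sequence, then $mz\to0$.
\end{lem}

\begin{proof}
In type (A) we would have
\[
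T_2-\frac{T_1}{\zeta_1}=\frac{c_0(\zeta_1-\zeta_0)}{\zeta_0^2\,\zeta_1}+o(1).
\]
This does not tend to $0$, as $|\zeta_1-\zeta_0|\to\sqrt2$. In type (B) we get $F'(Z)=F''(Z)=0$, that is, $\sinh Z=\sin Z$ and $\cosh Z=\cos Z$. Then $\cos^2Z-\sin^2Z=1$. So $\sin Z=0$ and $\sinh Z=0$, which forces $Z=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:signs}.}
On the handle $w(t)\geq w(1)$. So by \eqref{eq:approx} we have there
\begin{equation}\label{eq:handle}
\phi=w(t)\big(\cos m\vt+O(e^{-m/25})\big),\qquad
\partial_\vt\phi=-mw(t)\big(\sin m\vt+O(e^{-m/25})\big).
\end{equation}

\smallskip
\noindent(i) \underline{The sign on a strip}.
On the handle, (a) is clear from \eqref{eq:handle}. Let $z$ be a point of $R_j$ in the flat part. Then $c_0=\epsilon(-1)^j+O(q^{-1})$, so by \eqref{eq:jets}
\[
(-1)^j\phi(z)=A\big(\Re(T_0/c_0)+O(q^{-1})\big).
\]
Suppose that (a) fails for arbitrarily large $q$. Then there is a sequence of type (A) or (B) along which $c_0\to\pm1$ and $\Re(T_0/c_0)$ has a limit that is at most $0$.

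In type (A) this means that $c_1/c_0\to-1$. In particular $|c_1|\to1$. By \eqref{eq:size}, the distance from $z$ to the bisector of $p_0$ and $p_1$ is then $o(1/m)$. On this bisector $\arg(1-z/p_1)=-\arg(1-z/p_0)$, so $c_1/\bar c_0\to1$. As $c_0\to\pm1$, we get $c_1/c_0\to1$, a contradiction.

In type (B) write $Z=X+iY$, so that $|Y|\leq X$ and $\cos Y=\pm1$. The limit of $\Re(T_0/c_0)$ is
\[
e^{-X}\cos Y\ \Re F(Z)=2e^{-X}\big(\cosh X+\cos X\cos Y\cosh Y\big).
\]
This is positive if $|Y|<X$. If $|Y|=X$, then $\cos X\cos Y=1$ and it is again positive. This contradiction proves (a).

\smallskip
\noindent(ii) \underline{There are no other domains}.
Let $D$ be a nodal domain, and let $z$ be a point at which $|\phi|$ attains its maximum on $D$. By (a) it is enough to show that $D$ meets a strip. If $z$ is in the handle, then $\sin m\vt$ is exponentially small at $z$ by \eqref{eq:handle}, so $z$ lies in a strip.

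If $z$ is in the flat part, then $\nabla\phi(z)=0$ and the Hessian at $z$ is semidefinite. Its entries are therefore bounded by $|\Delta\phi(z)|=\lambda_\phi|\phi(z)|$, which is $O(q^{-2})\,m^2A$. By \eqref{eq:jets}, both $T_1$ and $T_2$ are $O(q^{-1})$.

Suppose that (b) fails for arbitrarily large $q$. Lemma \ref{lem:degenerate} shows that $mz\to0$ along the corresponding sequence. By Lemma \ref{lem:limits}, $T_0\to F(0)=4$ uniformly on the segment from $z$ to the corner $0$. So for large $q$ the function $\phi$ has no zero on this segment. Hence $D$ contains the corner, which lies in a strip. This contradiction proves (b). \qed

\subsection{Proof of Theorem \ref{thm:main}.}
Choose the case and the integer $d$ so that $X$ is diffeomorphic to $X_d$. Fix a prime $q\nmid2d$ which is large enough for Theorem \ref{thm:signs}, and fix $s$ as in Theorem \ref{thm:approx}. The admissible integers form an arithmetic progression of even numbers. So $\gg Y$ of those up to $Y$ yield an eigenfunction that satisfies \eqref{eq:approx}. By Theorem \ref{thm:signs} and Proposition \ref{prop:comb}, each of these induces an eigenfunction on $X_d$ with exactly two nodal domains. By Lemma \ref{lem:radial}(1), the eigenvalues are asymptotic to $sm^2$ and are distinct for distinct large $m$. \qed

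\begin{rem}
In Case I the reflection $\iota\kappa(t,\vt)=(t,-\vt)$ fixes a geodesic which divides $M$ into two halves. This geodesic lies in $R_0\cup R_m$, and the paths used in the proof of Proposition \ref{prop:comb} stay in the half $0\leq\vt\leq\pi$. That half is therefore a surface with geodesic boundary on which infinitely many Neumann eigenfunctions have two nodal domains and no boundary zero.
\end{rem}

\section{Critical points.}

We prove Theorem \ref{thm:crit}. It suffices to show that, for $q$ large, an eigenfunction on $M$ as in Theorem \ref{thm:signs} has $O(m)$ critical points.

\smallskip
\noindent(i) \underline{The handle}.
By \eqref{eq:approx} and \eqref{eq:handle}, at a critical point we have
\[
\sin m\vt\ll e^{-m/25},\qquad w'(t)\ll e^{-m/25}\,w(1).
\]
For $|t|\leq1/m$, Lemma \ref{lem:radial}(1) gives $Q\sim-\omega m$. So by \eqref{eq:radial} we have on this interval
\[
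w\sim w(0),\qquad w'\ll w(0),\qquad w''\sim-\omega m\,w(0),
\]
and $-w'(1/m)\sim\omega\,w(0)$. By Lemma \ref{lem:radial}(3), the minimum of $-fw'$ on $[\frac1m,\frac1{10}]$ is attained at an endpoint. Hence it is $\gg w(1)$.

The critical points therefore lie in the $2m$ rectangles given by $|t|\leq1/m$ and $\sin m\vt\ll e^{-m/25}$. On each of them the Hessian of $\phi$ in the coordinates $(t,\vt)$ is definite. Indeed its diagonal entries are asymptotic to $-\omega m\,w(0)\cos m\vt$ and $-m^2w(0)\cos m\vt$, and its other entries are $o(w(0))$. So the handle contains at most $2m$ critical points.

\smallskip
\noindent(ii) \underline{The vertices}.
At a vertex put $\Phi(Z)=\epsilon\,\phi(Z/m)/w(1)$. As in Lemma \ref{lem:limits}, $\Phi\to\Re F$ uniformly on compact sets as $q\to\infty$. We have $\Delta\Phi=-m^{-2}\lambda_\phi\Phi$, with a bounded constant $m^{-2}\lambda_\phi$. By interior analytic estimates, the convergence also holds for the holomorphic extensions to a fixed neighbourhood of $0$ in $\C^2$.

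In the complexified coordinates $(Z,\bar Z)=(Z_1,Z_2)$, the gradient of $\Re F$ is $\frac12(F'(Z_1),F'(Z_2))$. Since $F'(Z)=\frac23Z^3+\cdots$, this map has an isolated zero of multiplicity $9$ at the origin. By Rouch\'e's theorem for holomorphic maps, there is an absolute $\rho>0$ such that, for large $q$, at most $9$ critical points of $\phi$ lie within $\rho/m$ of each vertex.

\smallskip
\noindent(iii) \underline{The sides}.
In this step all constants are absolute. Let $z$ be a critical point in the flat part with $m|z|\geq\rho$. By \eqref{eq:jets} we have $T_1=O(q^{-1})$, so $|c_k|\gg1$ for some $k\neq0$. By \eqref{eq:size}, $z$ lies within $O(1/m)$ of a side of its kite.

For large $q$, Lemma \ref{lem:degenerate} gives $|T_2|\gg1$. The trace of the Hessian at $z$ is $O(q^{-2})\,m^2A$. So by \eqref{eq:jets} both of its eigenvalues are $\gg m^2A$ in absolute value. Within distance $1/m$ of $z$ the third derivatives of $\phi$ are $O(m^3A)$, by \eqref{eq:approx} and Lemma \ref{lem:radial}(4). Hence every other critical point is at distance $\gg1/m$ from $z$. The sides have bounded length, so there are $O(m)$ such points $z$. This completes the proof. \qed

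\appendix
\section{Surfaces with $\chi\geq0$.}

We complete the proof of Corollary \ref{cor:all}. On the torus $\R^2/\Z^2$ the functions $\cos2\pi(x+ky)$ have two nodal domains.

Lewy \cite{Le77} showed that in every odd degree there is a spherical harmonic whose nodal set is one simple closed curve. This settles the sphere. He also showed that in every positive even degree there is one whose nodal set consists of two disjoint simple closed curves. Its nodal domains are two discs and an annulus. The antipodal map has no fixed point, so by Brouwer's theorem it exchanges the discs. The harmonic therefore has two nodal domains on the projective plane.

For the Klein bottle we use Stern's device of opening crossings. Take the quotient of $\R^2$, with the metric $\frac18dx^2+dy^2$, by the maps $(x,y)\mapsto(x+\pi,-y)$ and $(x,y)\mapsto(x,y+2\pi)$. The odd powers of $3+\sqrt8$ give infinitely many solutions of $l^2=8k^2+1$ with $k$ and $l$ odd. For each of them
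\[
\phi=\sin kx\,\sin y+\eta\cos ly
\]
is an eigenfunction with eigenvalue $l^2$.

When $\eta=0$ the nodal domains are the cells
\[
C_j=\Big(\frac{\pi j}k,\frac{\pi(j+1)}k\Big)\times(0,\pi),\qquad j\in\Z/2k\Z,
\]
with signs $(-1)^j$. All singular points of the nodal set are nondegenerate crossings. So the only effect of a small $\eta>0$ is to join, at each crossing, the two opposite cells whose sign is that of $\cos ly$. The cells $C_j$ and $C_{j+k-1}$ are opposite both at $(\pi j/k,0)$, where $\cos ly=1$, and at $(\pi j/k,\pi)$, where $\cos ly=-1$. Hence they are joined for every $j$. As $(k-1,2k)=2$, exactly two nodal domains remain.

\begin{thebibliography}{XYZ26}

\bibitem[BH16]{BH16} P. B\'erard and B. Helffer, \emph{A. Stern's analysis of the nodal sets of some families of spherical harmonics revisited}, Monatsh. Math. 180 (2016), 435--468.

\bibitem[GY26]{GY26} P. Gu and S.-T. Yau, \emph{Many critical points for eigenfunctions on closed surfaces}, arXiv:2612.03571.

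\bibitem[Ha10]{Ha10} A. Hassell, \emph{Ergodic billiards that are not quantum unique ergodic}, with an appendix by A. Hassell and L. Hillairet, Ann. of Math. 171 (2010), 605--619.

\bibitem[JN99]{JN99} D. Jakobson and N. Nadirashvili, \emph{Eigenfunctions with few critical points}, J. Differential Geom. 53 (1999), 177--182.

\bibitem[JZ16]{JZ16} J. Jung and S. Zelditch, \emph{Number of nodal domains and singular points of eigenfunctions of negatively curved surfaces with an isometric involution}, J. Differential Geom. 102 (2016), 37--66.

\bibitem[JZ20]{JZ20} J. Jung and S. Zelditch, \emph{Boundedness of the number of nodal domains for eigenfunctions of generic Kaluza--Klein 3-folds}, Ann. Inst. Fourier 70 (2020), 971--1027.

\bibitem[Ka76]{Ka76} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem[Le77]{Le77} H. Lewy, \emph{On the minimum number of domains in which the nodal lines of spherical harmonics divide the sphere}, Comm. Partial Differential Equations 2 (1977), 1233--1244.

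\bibitem[MS22]{MS22} M. Mukherjee and S. Saha, \emph{Nodal sets of Laplace eigenfunctions under small perturbations}, Math. Ann. 383 (2022); arXiv:2003.04833.

\bibitem[RS70]{RS70} F. K. C. Rankin and H. P. F. Swinnerton-Dyer, \emph{On the zeros of Eisenstein series}, Bull. London Math. Soc. 2 (1970), 169--170.

\bibitem[Si83]{Si83} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues, I. Non-degenerate minima: asymptotic expansions}, Ann. Inst. H. Poincar\'e Sect. A 38 (1983), 295--308.

\bibitem[St25]{St25} A. Stern, \emph{Bemerkungen \"uber asymptotisches Verhalten von Eigenwerten und Eigenfunktionen}, Dissertation, G\"ottingen, 1925.

\bibitem[Ve69]{Ve69} W. A. Veech, \emph{Strict ergodicity in zero dimensional dynamical systems and the Kronecker--Weyl theorem mod 2}, Trans. Amer. Math. Soc. 140 (1969), 1--33.

\bibitem[XYZ26]{XYZ26} G. Xie, S.-T. Yau and C. Zhang, \emph{Critical points and higher-order zeros of eigenfunctions on closed surfaces}, arXiv:2612.43548.

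\end{thebibliography}

\end{document}
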